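# $1/f$ noise across a two-dimensional percolation transition: a bound with exponent 11/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a rigorous lower bound on the resistance noise of a two-dimensional mixture of conducting and thermally activated regions, the picture proposed for dilute GaAs hole systems. For barrier fluctuations of amplitude $\Delta$, the relative noise times the area is at least of order $\Delta^2(\Delta+T)^{-1}\varepsilon^{-11/3+o(1)}$. Here $\varepsilon$ is the temperature $T$ plus any excess of the Fermi level over the percolation threshold. The same bound covers the metallic, critical and activated regimes. Its exponent exceeds the usual lattice and switching values, 1.12 and 2, and cannot be increased for samples of the size of the correlation length. The noise does not saturate when $\Delta$ exceeds $T$. We discuss the consequences for GaAs and for composite films.

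&nbsp;

How a dilute two-dimensional carrier system becomes an insulator is an old question. The carriers may localize and conduct by hopping. Alternatively, the system may break up into conducting and insulating regions, and stop percolating when the density is lowered [1,2]. The resistance noise $S_R$ is a natural test, because it is very sensitive to the concentration of the current on a few paths [3].

In p-GaAs, Leturcq *et al.* found $S_R/R^2\propto R^{2.40\pm0.06}$ when either the density or the temperature was varied [4,5]. Deville *et al.* [6] followed the noise into the insulating phase, where the conductance is first power-like in $T$ and then simply activated. The noise there varies as a power of $T$ with an exponent below $-1$, and it does not saturate at low density. They argued that these observations favor percolation, but gave no percolation calculation of the noise.

The available calculations treat separate regimes. Above the threshold one writes $S_R/R^2\propto(p-p_c)^{-\kappa}$, where $p$ is the conducting fraction. Weak fluctuations of identical resistors give $\kappa\approx1.12$, and continuum geometries give larger, nonuniversal values [3,7]. For elements which switch on and off, Kiss and Svedlindh proposed $\kappa=2$ [8]. Simulations in which every bond switches give a relative variance growing as $R^{2.6}$, an exponent also measured in VO$_2$ films [9].

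On the insulating side, scaling arguments divide the noise of one critical resistor by the number of correlation cells [10–12]. In Refs. [11,12], the modulation of that resistor is assumed to saturate once its energy shift exceeds $T$. For variable range hopping the result is $T^{-1.89}$ [12]; the exponents $-1/3$ and $1/9$ quoted in Ref. [6] describe the single-resistor factor alone. To our knowledge, no calculation follows one noise source through the threshold, and the exponent $11/3$ has not been established in any regime. The resistance of critical clusters is now known to have a scaling limit [13], but there is no exact value for the conductivity exponent. In the present work we prove a bound valid on both sides of the threshold, by an argument which does not require that exponent.

&nbsp;

We use a site version of Meir's model [1]. The sample is an $N\times N$ rhombus of the triangular lattice with periodic boundary conditions. Each site $x$ is a hexagonal cell, represented by a star of six resistors equal to

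$$r(E_x)=1+\exp[(E_x-\mu)/T].\tag{1}$$

The bond $xy$ thus has resistance $r(E_x)+r(E_y)$. The barriers $E_x$ are independent and uniform on $[0,1]$, which fixes the energy unit ($k_B=1$). Cells with $E_x<\mu$ form the conducting phase, which percolates when the Fermi level $\mu$ exceeds $E_c=1/2$. The conductance $G=1/R$ is the power dissipated by a unit electromotive force around one cycle of the torus.

A fluctuator in cell $x$ switches its barrier between $E_x\pm\Delta/2$. Denoting the disorder average by brackets, we define

$$J(\Delta)=\sum_x\Big\langle\big[\ln G(E_x-\Delta/2)-\ln G(E_x+\Delta/2)\big]^2\Big\rangle ,\tag{2}$$

where all other barriers are held fixed. This quantity gives the noise in two standard situations. For weak barrier fluctuations, independent between cells and with spectrum $S_E(f)$, linear response gives $S_R/R^2=S_E(f)\lim_{\Delta\to0}J/\Delta^2$. For dilute symmetric two-state fluctuators of any strength, with $g$ fluctuators per cell and per unit logarithm of the relaxation time, the sum of Lorentzians gives $S_R/R^2=gJ/4f$ to first order in their concentration.

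We measure the distance to the transition, and the associated length, by

$$\varepsilon=T+\max(\mu-E_c,0),\qquad \xi=\varepsilon^{-4/3}.\tag{3}$$

&nbsp;

Our main result is the following.

**Theorem.** *For every $\eta>0$ there is a constant $c>0$ such that*

$$J(\Delta)\ \ge\ \frac{c}{N^2}\,\frac{\Delta^2}{\Delta+T}\ \varepsilon^{-11/3+\eta}\tag{4}$$

*for all $T>0$ and $\mu$ with $\varepsilon\le1/8$, all $0<\Delta\le1$, and all $N\ge\xi$.*

The exponent is $2\nu+1$, with $\nu=4/3$. A correlation cell has area $\varepsilon^{-2\nu}$ and contains about $1/\varepsilon$ singly connected sites [14]. Equation (4) is what one would guess if each of these sites controlled a finite fraction of the conductance of its cell. The proof below needs no such assumption. Minimal cuts were used to bound the conductivity in Ref. [15], and the counting of pivotal sites in a narrow energy window comes from Ref. [16]. Throughout, $c$ and $C$ denote positive constants which depend at most on $\eta$.

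&nbsp;

We first reduce Eq. (4) to a statement about single cells. Let $w_x$ be the fraction of the total power dissipated in cell $x$, and write $w(B)=\sum_{x\in B}w_x$. Then $w_x=-\partial\ln G/\partial\ln r(E_x)$ and $\langle w_x\rangle=N^{-2}$. We define

$$b_x=1-\frac{G|_{E_x=1}}{G|_{E_x=0}},\qquad \beta=\langle b_x^2\rangle .\tag{5}$$

The variable $b_x$ does not depend on $E_x$. Since $G$ is monotonic, $b_x$ bounds the relative loss of conductance caused by any increase of $E_x$ within $[0,1]$.

Put $r=r(E_x)$. On divergence-free current patterns, the dissipation is a quadratic form $Q_0+rQ_1$. Here $Q_1$ is the sum of the six squared currents at $x$, and $Q_0$ is positive definite. Kirchhoff's laws give $G=e\cdot(Q_0+rQ_1)^{-1}e$, where $e$ is the linear form giving the current through the source. Diagonalizing the two forms together, we obtain the usual spectral representation [17],

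$$G=G_\infty+\sum_{k=1}^{6}\frac{a_k}{r+s_k},\qquad G_\infty,a_k\ge0,\quad s_k>0 .\tag{6}$$

By Eq. (1), each term of the sum is proportional to a Fermi function of $E_x$ of width $T$.

One of these terms accounts for at least $1/6$ of the drop of $G$ between $E_x=0$ and $E_x=1$. On $[0,1]$, the magnitude of its slope lies between $\frac14Ae^{-|E-E_0|/T}$ and $Ae^{-|E-E_0|/T}$, for some $A\ge0$ and $E_0\in[0,1]$. Its whole drop is therefore at most $2AT$. Its drop over an interval $I\subset[0,1]$ of length $T$ with endpoint $E_0$ is at least $(1-e^{-1})AT/4$. The ratio of these numbers exceeds $1/13$, so $\ln G$ falls by at least $b_x/78$ across $I$.

Each point of $I$ lies between $E_x-\Delta/2$ and $E_x+\Delta/2$ for a set of $E_x\in[0,1]$ of measure at least $\Delta/2$. All these values of $E_x$ belong to one interval of length $\Delta+T$. The integral over them of the square bracket in Eq. (2) is thus at least $\Delta b_x/156$. The Cauchy–Schwarz inequality gives

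$$J(\Delta)\ \ge\ c\,\frac{\Delta^2}{\Delta+T}\,N^2\beta .\tag{7}$$

Equation (6) also shows that $|\partial\ln(-r\,\partial_rG)/\partial\ln r|\le1$, and hence that $|\partial\ln w_x/\partial\ln r|\le2$. For $\varepsilon\le1/8$ we have $r(1)\ge2r(0)$. Integrating $w_x$ over a range of $\ln r$ of length $\ln2$ which contains the actual value, we get $-\ln(1-b_x)\ge w_x(\ln2)/4$. Since $w_x\le1$, this implies

$$w_x\le Cb_x .\tag{8}$$

We may assume $\eta\le1$, and we set $\theta=\eta/12$. Because $\xi^{11/4}=\varepsilon^{-11/3}$, the theorem follows from Eq. (7) once we show that

$$\beta\ \ge\ c\,\xi^{11/4-9\theta}N^{-4}.\tag{9}$$

For bounded $\xi$ this is a consequence of Eq. (8). We therefore take $\xi$ large.

&nbsp;

We need three results on site percolation on the triangular lattice. Let $\Lambda_n$ be the hexagon of radius $n$ around the origin. Let $\pi_n$ be the probability, at the threshold, that four disjoint paths, alternately open and closed, join the neighbors of a site to distance $n$. The width of the critical window at scale $n$ is $\delta_n=1/(n^2\pi_n)$.

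(A) One has $\delta_n=n^{-3/4+o(1)}$ [18].

(B) For every $q>0$ there is $K\ge1$ such that, for large $n$, each of the following events has probability at least $1-q$ [19]. The sites with $E>\frac12-K\delta_n$ contain a circuit around the origin in $\Lambda_{3n}\setminus\Lambda_{2n}$. The sites with $E\le\frac12+K\delta_n$ contain such a circuit in $\Lambda_{5n}\setminus\Lambda_{4n}$.

(C) Suppose that the two open paths are only required to have $E\le\frac12+3K\delta_n$, and the two closed paths $E>\frac12-3K\delta_n$. The probability of the four paths is then still at most $C_K\pi_n$. This is the near-critical stability proposition of Ref. [16].

We choose $3q=5^{-4/\theta}$, and consider the box $B=\Lambda_\ell$ with $\ell=\lfloor\xi^{1-2\theta}\rfloor$. The plan is to isolate $B$ by raising a bounded number of barriers. We make one attempt at each scale $n=5^j\ell\le\xi^{1-\theta}$, with $j=0,1,\dots$

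At scale $n$, define the levels $h_k=\frac12+kK\delta_n$, and call $(h_{-1},h_3]$ the window. The attempt succeeds if three conditions hold:

1. There is a circuit $\Gamma$ around the origin in $\Lambda_{3n}\setminus\Lambda_{2n}$ with $E>h_{-1}$.
2. There is a circuit $\Gamma_+$ around the origin in $\Lambda_{5n}\setminus\Lambda_{4n}$ with $E\le h_1$.
3. At most $M$ sites of $\Lambda_{3n}\setminus\Lambda_{2n}$ lie in the window and have four alternating paths to distance $n$, the open ones with $E\le h_3$ and the closed ones with $E>h_{-1}$.

By (C), the mean number of sites counted in condition 3 is at most $Cn^2\times4K\delta_n\times C_K\pi_n$, which is a constant. By Markov's inequality we can fix $M$, independent of $n$, so that this condition fails with probability at most $q$.

The attempt involves only the sites of $\Lambda_{5n}\setminus\Lambda_n$, so different attempts are independent. There are at least $\theta\log_5\xi$ of them. The event $F$ that they all fail therefore satisfies

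$$P(F)\le(3q)^{\theta\log_5\xi}=\xi^{-4}.\tag{10}$$

&nbsp;

Suppose that the attempt at scale $n$ succeeds. We now select the barriers to be raised. In the annulus $\mathcal A=\Lambda_{4n}\setminus\Lambda_n$, declare a site open if it has $E\le h_3$ and is not on $\Gamma$, where $\Gamma$ is chosen by a fixed rule. No open path then crosses $\mathcal A$ from the inner rim to the outer rim. Go through the window sites of $\Gamma$ in a fixed order, and open each one unless this would create such a crossing. Let $X$ be the set of those left closed.

The final configuration has no open crossing, so it contains a closed circuit $\Gamma'\subset\mathcal A$ around $\Lambda_n$. Opening any $x\in X$ would create a crossing, which must meet $\Gamma'$ at $x$. The two halves of this crossing and the two arcs of $\Gamma'$ leaving $x$ form four alternating paths to distance $n$. Open sites have $E\le h_3$ and closed sites have $E>h_{-1}$. Condition 3 therefore gives $|X|\le M$.

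We raise the barriers of $X$ by the map

$$E\ \mapsto\ h_2+(E-h_{-1})/4 ,\tag{11}$$

which sends the window onto its top quarter $(h_2,h_3]$. Let $G'\le G$ be the new conductance, and put $Y_n=1-G'/G$. Every site of $\Gamma'$ now has a barrier above $h_2$, since it either belongs to $X$ or had $E>h_3$.

To estimate $G'$, let $u$ be the potential of the original network, which is single-valued near $\Lambda_{5n}$. By the maximum principle, its variation $V$ inside $\Gamma_+$ is at most the sum of the voltage drops along $\Gamma_+$. This circuit has at most $Cn^2$ bonds, each of resistance at most $2r(h_1)$. The Cauchy–Schwarz inequality gives

$$V^2\le Cn^2\,r(h_1)\,G\,w(\Lambda_{5n}).\tag{12}$$

As a trial potential for the new network, we keep $u$ on and outside $\Gamma'$. Inside $\Gamma'$ we replace it by its value at one site of $\Gamma'$. This removes the original dissipation in all bonds with an endpoint inside $\Gamma'$, which is at least $Gw(B)$. It adds at most $V^2/r(h_2)$ in each of the at most $Cn^2$ bonds joining $\Gamma'$ to its interior. The dissipation in the other bonds does not increase. By the variational principle,

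$$w(B)\le Y_n+Cn^4\,\frac{r(h_1)}{r(h_2)}\,w(\Lambda_{5n}).\tag{13}$$

Since $n\le\xi^{1-\theta}$, result (A) gives $\delta_n\ge\varepsilon^{1-\theta/2}$ for large $\xi$. Hence $h_1\ge\mu$, and

$$r(h_1)/r(h_2)\le2e^{-K\delta_n/T}\le2\exp(-\varepsilon^{-\theta/2}).$$

This is the step which treats both sides of the transition at once. Equation (13) becomes

$$w(B)\le Y_n+\xi^{-3}\,w(\Lambda_{5n}).\tag{14}$$

&nbsp;

We next compare $Y_n$ with the single-cell quantities. Raise the sites $x_1,x_2,\dots$ of $X$ one at a time, and let $E^{(i)}$ be the configuration after $i$ steps. The total relative loss is at most the sum of the successive relative losses, so

$$Y_n^2\le M\sum_{i}b_{x_i}^2\big(E^{(i-1)}\big).\tag{15}$$

Condition on all barriers outside $\mathcal A$ and, for each site of $\mathcal A$, on whether its barrier is below, in, or above the window. This information determines both the success event $\mathcal S_n$ and the set $X$. Given this information, the barriers of $X$ are independent and uniform in the window. By Eq. (11), the conditional law of each $E^{(i)}$ then has density at most $4^M$ with respect to the original conditional law. It follows that

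$$\langle Y_n^2\,\mathbf 1_{\mathcal S_n}\rangle\le M4^M\sum_{x\in\Lambda_{3n}}\big\langle b_x^2\,\mathbf 1(h_{-1}<E_x\le h_3)\big\rangle\le Cn^2\delta_n\,\beta\le C\xi^{5/4}\beta .\tag{16}$$

The second inequality uses the independence of $b_x$ and $E_x$. The third uses (A) and $n\le\xi^{1-\theta}$. The factor $\delta_n$ is the origin of the extra unit in $2\nu+1$: the sites of $X$ are drawn from a small fraction of all the sites able to play the same role.

If all attempts fail, we use Eqs. (8) and (10) instead. Since the number of sites $|B|$ is at most $C\xi^2$,

$$\langle w(B)\mathbf 1_F\rangle\le P(F)^{1/2}\langle w(B)^2\rangle^{1/2}\le C\xi^{-2}|B|\,\beta^{1/2}\le C\beta^{1/2}.\tag{17}$$

We now average Eq. (14), sum over the $O(\ln\xi)$ attempts, and add Eq. (17). Using $\langle w_x\rangle=N^{-2}$, we obtain

$$\frac{|B|}{N^2}\le C\,\xi^{5/8}(\ln\xi)\,\beta^{1/2}+\frac{C\ln\xi}{\xi N^2}.\tag{18}$$

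For large $\xi$, the last term is less than half of the left-hand side. As $|B|\ge c\,\xi^{2-4\theta}$, we find $\beta\ge c\,\xi^{11/4-8\theta}N^{-4}(\ln\xi)^{-2}$. This implies Eq. (9) and completes the proof.

The periodic boundary conditions are not essential for macroscopic samples. For a rhombus placed between two contacts, one also averages over the position of $B$, and takes for $\beta$ the mean of $\langle b_x^2\rangle$ over the sites. Positions within a distance $\xi$ of the edge are counted as failures. This adds $O(\xi/N)$ to Eq. (10), so the same proof applies when $N\ge\xi^5$.

&nbsp;

The exponent in the theorem cannot be increased. Each derivative $|\partial\ln G/\partial E_x|$ is at most $w_x/T$, and their sum is $\partial\ln G/\partial\mu$. Therefore

$$\lim_{\Delta\to0}\frac{J}{\Delta^2}\le\frac1T\Big\langle\frac{\partial\ln G}{\partial\mu}\Big\rangle\le\frac1{T^2}.\tag{19}$$

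For $\mu\le E_c$ and $N=\lceil\xi\rceil$, the lower bound (4) for the same quantity is $cT^{-2+\eta}$. The two bounds have the same exponent.

On the metallic side, let $\mu-E_c$ range over $[d,2d]$, with $T=d^k$ for a fixed $k\ge1$ and $N=\lceil d^{-4/3-\eta}\rceil$. Sites with $E\le E_c+d$ contain a loop around the torus, except with a probability smaller than any power of $d$ [19]. When this loop exists, $cN^{-2}\le G\le C$, and in every case $G\ge ce^{-1/T}/N$. Thus $\langle\ln G\rangle$ changes by at most $C\ln N$ over the range. The average of Eq. (19) over $\mu$ is then at most $C\ln N/(Td)$, while Eq. (4) gives at least $c\,d^{3\eta}/(Td)$. The exponents agree again.

These upper bounds concern weak fluctuations and samples of size close to $\xi$. For $N\gg\xi$ we expect Eq. (4) to be an equality up to a factor $\varepsilon^{o(1)}$, but we have proved only the lower bound.

&nbsp;

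The theorem corrects two earlier estimates. First, for $T\to0$ and $\mu>E_c$, the model is ordinary site percolation with $p=\mu$. Dilute, independently switching sites then have $\kappa\ge11/3$. The value $\kappa=2$ of Ref. [8] follows from treating their effect as a change of the overall fraction $p$. For such sites it underestimates the noise by a factor of at least $(p-p_c)^{-5/3+o(1)}$.

Second, in the activated regime, the rule of Refs. [11,12] gives $J\sim\min(\Delta/T,1)^2\,\xi^2/N^2$. For $\Delta\lesssim T$, Eq. (4) proves this estimate as a lower bound, up to $T^{o(1)}$. For $\Delta\gg T$, the bound is larger by a further factor $\Delta/T$. The assumed saturation does not occur in this network, because a larger shift lets more cells reach the critical energy.

To compare with the experiments, we take the Dutta–Horn density $g\propto T$ [20]. Up to constants and factors $\varepsilon^{o(1)}$, the lower bound on $N^2fS_R/R^2$ is then:

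| Fluctuators | Metallic side, $\mu-E_c\gg T$ | Threshold and activated side |
|---|---|---|
| Weak, $\Delta\lesssim T$ | $\Delta^2(\mu-E_c)^{-11/3}$ | $\Delta^2\,T^{-11/3}$ |
| Strong, $\Delta\gg T$ | $\Delta\,T\,(\mu-E_c)^{-11/3}$ | $\Delta\,T^{-8/3}$ |

The temperature exponent of the bound is between 0 and 1 in the metal. It decreases with the density and ends between $-8/3$ and $-11/3$. The measured slopes follow the same sequence [5,6]. They are about $+0.5$ at the highest densities, then $-0.5$ to $-1.5$ near the transition, and below $-3$ in the preliminary low-density data of Ref. [5]. In this model, an asymptotic exponent below $-1$ in the insulating phase is thus a necessary consequence of percolation.

For weak fluctuators, the bound depends on density and temperature only through $\varepsilon$. Suppose that $G\sim\varepsilon^t$ near and above the threshold, with $t\approx1.3$; this is the usual scaling hypothesis, which we have not proved. The bound then becomes a single power $R^{11/(3t)}\approx R^{2.8}$, whichever parameter is varied. A collapse of this kind was observed in Ref. [4], with the somewhat smaller exponent 2.4, whereas $\kappa=1.12$ and $\kappa=2$ would give 0.9 and 1.5. These comparisons are only semi-quantitative, since an asymptotic bound does not fix the slope over a finite range.

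In the model of Mantese *et al.* for composite films, the noise levels off below the threshold [21]. From the absence of such a plateau in GaAs, Ref. [6] inferred that the noise of the insulating bonds must depend on the density. Our result shows that this inference is not required. Let $W$ be the width of the barrier distribution, $a^2$ the area of a cell and $\Omega$ that of the sample. For weak fluctuations and $\mu\le E_c$, Eq. (4) reads

$$\frac{S_R}{R^2}\ \ge\ c\,\frac{a^2}{\Omega}\,\frac{S_E(f)}{T^2}\left(\frac WT\right)^{8/3-\eta}.\tag{20}$$

The factor $S_E/T^2$ is the relative noise of one insulating cell. At fixed $W$ the bound has a plateau, as in the composite model. In a gated system, however, the screening weakens when carriers are removed, so $W$ is expected to grow. The bound then rises almost as $W^{8/3}$, even if the noise of each cell is unchanged.

&nbsp;

In summary, we have proved that barrier fluctuations in a two-dimensional percolating mixture produce a noise diverging with an exponent of at least $11/3$, in the metallic, critical and activated regimes alike. This gives a quantitative basis to the percolation interpretation of the noise in dilute GaAs hole systems. A matching upper bound for macroscopic samples, and the effect of a high concentration of strong fluctuators, remain to be established.

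&nbsp;
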